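\documentclass{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\operatorname}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Saturation for $\op{Spin}(10)$ and $\op{Spin}(12)$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof by hand of the saturation conjecture for $\op{Spin}(2n)$ with $n\le 6$. This includes Kiers's theorem on $\op{Spin}(10)$ and $\op{Spin}(12)$. A smallest counterexample would give a triangle with non-special vertices in an affine building. We move that triangle to special vertices by a calculation in a single root subgroup.
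\end{abstract}

\maketitle

\section{Introduction}

Kiers \cite{Ki} proved the saturation conjecture for $\op{Spin}(10)$ and $\op{Spin}(12)$ by computing two Hilbert bases, of $505$ and $3470$ elements, on a supercomputer. In this paper we prove the same theorem with the path model, basic facts about the affine building, and linear algebra. Saturation in type $A$ is used for one boundary case.

\subsection{The Saturation Conjecture}

Let $G$ be a simply-connected complex semisimple group, and write $V(\lambda)$ for its irreducible representation of highest weight $\lambda$.

\begin{definition}
Let $\mathcal R(G)$ consist of the triples of dominant weights with $(V(\lambda)\otimes V(\mu)\otimes V(\nu))^G\ne0$. Call a triple of rational weights \emph{feasible} if a positive multiple of it lies in $\mathcal R(G)$. Let $\mathcal C(G)$ consist of the feasible triples of dominant weights whose sum is in the root lattice.
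\end{definition}

By the Borel--Weil theorem $\mathcal R(G)$ is closed under addition. It is contained in $\mathcal C(G)$, and the issue is the reverse inclusion.

\begin{conjecture}[\cite{KM06}]
If $G$ is simply-laced, then $\mathcal R(G)=\mathcal C(G)$.
\end{conjecture}

\begin{theorem}\label{main}
We have $\mathcal R(G)=\mathcal C(G)$ for $G=\op{Spin}(2n)$, $2\le n\le 6$. In particular this holds for
\begin{enumerate}[label=(\alph*)]
\item $G=\op{Spin}(10)$, and
\item $G=\op{Spin}(12)$.
\end{enumerate}
\end{theorem}

A feasible triple is represented by a broken path, called a schedule. Section \ref{sec:int} shows that an integral schedule unfolds to a triangle in the building, and that a triangle with special vertices gives an invariant. Section \ref{sec:ext} finds a schedule that breaks along a basis of roots. For a smallest counterexample these roots generate a subsystem $D_a\times D_b$ (Section \ref{sec:red}). A count of signs then supplies a root joining the two factors, and in Section \ref{sec:proof} this root moves the triangle to special vertices.

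\subsection{Earlier work}

The conjecture was proved in type $A$ by Knutson and Tao \cite{KT}, and for $\op{Spin}(8)$ by Kapovich, Kumar and Millson \cite{KKM}. The use of triangles in buildings, and of their foldings along a sum of fundamental weights, is due to Kapovich, Leeb and Millson \cite{KLM,KM08}. Forcing integrality by an extremal choice goes back to \cite{KT}. A pair of odd obstructions to integrality appears in Min's work on Newell--Littlewood numbers \cite{Min}.

A recent preprint of OpenAI \cite{O} treats $\op{Spin}(2n)$ for all $n$, and our outline follows it. We take from it the notion of a schedule, the extremal schedule with a basis of roots, and the reduction to two odd components. We also take the ideas of reordering switches in rank two, of forcing a join by counting multiplicities, and of passing through columns that break only at their midpoints.

We dispense with four constructions of \cite{O}.
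\begin{enumerate}[label=$\bullet$]
\item Schedules come directly from Littelmann's rule, with no analysis in a symmetric space.
\item A join is not continued through collisions of switches. It is made in one step, by Lemma \ref{transport}. That lemma resembles the inductive procedure behind Lusztig's $G$-stable pieces \cite{Lu}.
\item No intertwiners are constructed. An exchange of roots turns a folded path into a Littelmann path.
\item Zero coordinates need no separate reduction through preprojective algebras.
\end{enumerate}
Our argument covers only $n\le6$. It uses no result of \cite{Ki}, \cite{KKM} or \cite{O}.

\section{Notation and Preliminaries}

From now on $G=\op{Spin}(2n)$, and:
\begin{enumerate}[label=$\bullet$]
\item $\Phi=\{\pm e_i\pm e_j: i\neq j\}\subset\R^n$ is the root system, with reflections $s_\beta$ and Weyl group $W$;
\item $C=\{x_1\ge\dots\ge x_{n-1}\ge|x_n|\}$ is the dominant chamber;
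\item $\Lambda=\Z^n\cup(\Z+\frac12)^n$ is the weight lattice;
\item $Q$ is the root lattice, consisting of the integer vectors with even sum;
\item for dominant $\omega$, the Bruhat order on $W\omega$ is generated by $\theta>s_\beta\theta$ for $\beta>0$, $\beta\cdot\theta<0$.
\end{enumerate}
Each entry of a triple matters only up to $W$. In rank one there are no roots, and feasible triples are those with sum zero.

\subsection{Results used}

An \emph{LS path} of shape $\omega$ is a path on $[0,1]$ whose successive velocities decrease in $W\omega$. At each break time $\tau$, the two velocities must be joined by a chain of Bruhat covers $\theta>s_\beta\theta$ with $\tau\beta\cdot\theta\in\Z$. A concatenation of LS paths is \emph{standard} if its velocities, in order, lift to a weakly decreasing sequence in $W$.

\begin{enumerate}[label=(P\arabic*)]
\item (\cite{L95}, \cite[Theorem 10.1]{L96}.) Let $\mu=\omega^1+\dots+\omega^s$ be a sum of dominant weights. Then $V(\xi)\subset V(\lambda)\otimes V(\mu)$ if and only if some standard concatenation of shapes $\omega^1,\dots,\omega^s$ runs from $\lambda$ to $\xi$ inside $C$. The same holds for $\op{GL}(n)$.
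\item (See \cite{Ku}.) Identify weights with orbits of $\op{SO}(2n)$ on real skew matrices. A rational triple is feasible if and only if its three orbits contain matrices with sum zero.
\item (\cite{Kl,KT}.) If three Hermitian matrices with integral spectra have sum zero, then the spectra form a triple in $\mathcal R(\op{GL}(n))$.
\item (\cite{Dy}.) Let $u>v$ in $W$, let $y$ be regular dominant, and let $p\in\R^n$. There is a chain of covers $u>s_{\beta_1}u>s_{\beta_2}s_{\beta_1}u>\dots>v$, with $\beta_j>0$, along which $p\cdot\beta_j/y\cdot\beta_j$ weakly increases. (For generic $p$ these ratios define a reflection order; the general case is a limit.)
\end{enumerate}

\subsection{Schedules}

\begin{definition}
A \emph{schedule} for $(\lambda,\mu,\nu)$ consists of roots $\beta_1,\dots,\beta_r$, times $0\le t_1\le\dots\le t_r\le1$, and a continuous path $y:[0,1]\to\R^n$ with $y(0)\in W\lambda$ and $-y(1)\in W\nu$. The velocity starts at some $\mu_0\in W\mu$ and changes only at the $t_k$. The $k$th \emph{switch} changes it from $\mu_{k-1}$ to $\mu_k=s_{\beta_k}\mu_{k-1}$, and must satisfy
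\begin{equation}\label{signs}
\beta_k\cdot\mu_{k-1}\le 0\le\beta_k\cdot y(t_k).
\end{equation}
The schedule is \emph{adapted} to $o\in\R^n$ if $\beta_k\cdot(o+y(t_k))\in\Z$ for all $k$. It is \emph{integral} if it is adapted to $0$.
\end{definition}

Put $c_k=-t_k\,\beta_k\cdot\mu_{k-1}$. Between the $k$th switch and the next,
\begin{equation}\label{balance}
y(t)=y(0)+t\mu_k-\sum_{j\le k}c_j\beta_j .
\end{equation}
So for $\lambda\in\Lambda$, a schedule is integral exactly when all $c_k$ are integers. By (P1) with $s=1$, every triple in $\mathcal R(G)$ has an integral schedule. By scaling, every feasible triple has a schedule.

A switch is \emph{idle} if $t_k\in\{0,1\}$ or if one of the inequalities \eqref{signs} is an equality. An idle switch can be deleted; when $\beta_k\cdot y(t_k)=0$, one applies $s_{\beta_k}$ to everything after it. Deletion preserves $|y(t)|$ and adaptedness.

To a schedule we attach $w=s_{\beta_1}\cdots s_{\beta_r}$ and the vectors
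\begin{equation}\label{steps}
v_0=y(0),\qquad v_1=\mu_0,\qquad v_2=-w\,y(1),\qquad v_{k+3}=wv_k\quad(k\in\Z).
\end{equation}
They lie cyclically in $W\lambda$, $W\mu$, $W\nu$.

\subsection{The building}

The group $G(\C((\pi)))$ acts on its Bruhat--Tits building \cite{BT}. The standard apartment is $\R^n$, and its special vertices are the points of $\Lambda$. Write $\vec d(X,Y)\in C$ for the vector distance.

An affine root is a function $a(x)=\gamma\cdot x+j$ with gradient $\gamma\in\Phi$ and $j\in\Z$. Its root group $U_a$ fixes the half-space $a\ge0$. There are $u\in U_a$ and $u^-\in U_{-a}$ such that $uu^-u$ acts on $\R^n$ as the reflection $s_a$.

Let $K_x$ be the stabilizer of $x$, and let $K_x^+$ be its pro-unipotent radical, a normal subgroup. It contains $U_a$ when $a(x)>0$. It is the product, in any order, of its intersections with the torus and with the root subgroups of $G$.

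A \emph{special triangle} for $(\lambda,\mu,\nu)$ consists of special vertices $X_0,X_1,X_2$ with $\vec d(X_0,X_1)=\lambda$, $\vec d(X_1,X_2)=\mu$ and $\vec d(X_2,X_0)=\nu$.

\begin{lemma}\label{close}
Let $y_0,\dots,y_3\in\Lambda$ have successive differences in $W\lambda$, $W\mu$, $W\nu$, in some cyclic order. If $gy_0=y_3$ and $1\in K_{y_0}K_{y_1}K_{y_2}\,g$, then there is a special triangle.
\end{lemma}

\begin{proof}
If $1=p_0p_1p_2g$, then $y_0=p_1p_2y_3$. Take the vertices $y_0$, $y_1$ and $p_1y_2$.
\end{proof}

\section{Integral schedules}\label{sec:int}

\subsection{From triangles to invariants}

\begin{proposition}\label{hecke}
A triple with a special triangle lies in $\mathcal R(G)$.
\end{proposition}

\begin{proof}
Write $\mu$ as an ordered sum of \emph{columns}. First come $2|\mu_n|$ copies of $(\frac12,\dots,\frac12,\pm\frac12)$. Then come weights $(1^k,0^{n-k})$ with $k\le n-1$ weakly decreasing. Every column pairs with every root in $[-2,2]$.

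\emph{Standardness is a condition on neighbors.} Let $\bar\theta\in W$ be the shortest lift of a velocity $\theta$. We claim that a sequence of velocities for these columns is standard if and only if
\begin{equation}\label{neighbors}
\theta\ge\bar\theta'\omega\quad\text{whenever $\theta\in W\omega$ is followed by $\theta'$.}
\end{equation}
Necessity is clear. For sufficiency, write the stabilizer of a column as $W'\times W''$. Here $W'=S_k$ and $W''=W(D_{n-k})$ for $(1^k,0^{n-k})$, and $W''=1$ for a spin column. Along our list $W'$ shrinks and $W''$ grows. Lift $\theta$ to $\hat\theta=\bar\theta w_0'$, where $w_0'$ is the longest element of $W'$. Since $\hat\theta'\omega=\bar\theta'\omega$, condition \eqref{neighbors} puts the longest lift of $\theta$ above $\hat\theta'$. Passing to shortest representatives modulo the group $W''$ of $\omega$ gives $\hat\theta\ge\hat\theta'$.

\emph{Folding.} An \emph{even chain} is a possibly empty sequence of steps $\theta\mapsto\theta+2\beta$ with $\beta>0$ and $\beta\cdot\theta=-2$. A \emph{column path} runs from $\lambda$ to $\nu^*$ inside $C$. For each column $\omega$ it moves by $\theta/2$ and then by $\theta'/2$, where $\theta,\theta'\in W\omega$ are joined by an even chain. Its sequence of velocities is required to be standard. We show that a column path exists.

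Choose an apartment containing $X_1$ and $X_2$, with coordinates $X_1=0$ and $X_2=\mu$. Let $\eta$ be the concatenation of the columns in it. On each alcove, $f=\vec d(X_0,\cdot)$ is affine with linear part in $W$. Across a wall, $f$ either continues or folds. At a fold, the image alcove lies on the side of the image wall where the positive root $\beta$ is larger. Indeed, $f$ factors through the retraction centered at a chamber containing $X_0$, and only one chamber on each panel retracts to the near side.

Follow a small generic translate of $\eta$. At each fold the linear part $u$ changes to $s_\beta u$, with $\beta\cdot u\omega<0$ for the current column $\omega$. Hence $s_\beta u<u$. In the interior of a column, $\eta$ crosses walls only at the midpoint, and only for roots pairing to $\pm2$ with $\omega$. So $f\circ\eta$ is a column path.

\emph{Exchange.} Choose a column path for which the sum of the heights of the midpoints is largest. We show that each of its columns is an LS path; then (P1) finishes the proof.

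Fix a column with velocities $\theta,\theta'$ and midpoint $p$, and take a shortest even chain from $\theta$ to $\theta'$. The bound on pairings forces consecutive roots to have inner product $0$ or $-1$. In the first case the steps commute. In the second they merge into one step along the sum of the roots. So the roots $\beta_j$ of a shortest chain are pairwise orthogonal, and $\beta_j\cdot\theta=-2$ for all $j$. Note that the parity of any pairing $\gamma\cdot\theta$ is constant along an even chain.

Suppose that some $\beta_j$, say $\beta_1$, is a sum $\gamma+\delta$ of positive roots with $\gamma\cdot\theta$ odd. The bound on pairings gives $\gamma\cdot\theta=\delta\cdot\theta=-1$. The same holds with $\theta+2\beta_j$ in place of $\theta$ for $j>1$, so $\gamma\perp\beta_j$. Applying $s_\gamma$ to the chain, we find that
\begin{equation}\label{exchange}
\gamma\cdot\theta=-1,\qquad\gamma\cdot\theta'=1,\qquad\text{an even chain joins $\theta+\gamma$ to $\theta'-\gamma$.}
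\end{equation}
Now let $\gamma$ be a highest positive root satisfying \eqref{exchange}, and replace $\theta,\theta'$ by $\theta+\gamma,\theta'-\gamma$. This keeps the ends of the column. It preserves \eqref{neighbors}, since $\theta>\theta+\gamma$ and $\theta'-\gamma>\theta'$. It moves the midpoint to $p+\gamma/2$.

By maximality, then, $\alpha\cdot(p+\gamma/2)<0$ for some simple root $\alpha$. This forces $\alpha\cdot p=0$ and $\alpha\cdot\gamma=-1$. The ends of the column are dominant weights, so $\alpha\cdot\theta\le0\le\alpha\cdot\theta'$ and both numbers are even. The bound on pairings for $\theta+\gamma$ and $\theta'-\gamma$ shows that both vanish. Thus $\alpha$ pairs oddly with the chain in \eqref{exchange} and is not one of its roots. So $s_\alpha$ carries it to an even chain, and $\gamma+\alpha$ satisfies \eqref{exchange}. This is a contradiction.

Hence no $\beta_j$ is a sum of two positive roots that pair oddly with $\theta$. If $\beta_j$ is not simple, write $\beta_j=\gamma+\delta$ with pairings $-2$ and $0$. The step along $\beta_j$ factors into steps along $\gamma$ and $\delta$. Neither root is a sum of two odd positive roots, since adding the other root to one of the summands would give such a sum for $\beta_j$. Repeating, we reach an even chain of simple reflections. These are covers, so the column is an LS path.
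\end{proof}

\subsection{From schedules to triangles}

Fix a schedule adapted to $o$. Put $x_0=o$ and $x_{k+1}=x_k+v_k$ for $k\in\Z$. The $k$th switch defines an affine root
\[
a_k(x)=\beta_k\cdot(o+y(t_k)-x).
\]
Let $\tilde w_k=s_{a_1}\cdots s_{a_k}$. This map carries the $k$th segment of $o+y(t)$ onto the line $\ell(t)=x_1+t\mu_0$. Hence $\tilde w=\tilde w_r$ has linear part $w$, and $\tilde wx_k=x_{k+3}$. Abbreviate $K_{x_k}$ and $K^+_{x_k}$ to $K_k$ and $K_k^+$. For a representative $\dot w$ of $\tilde w$, set
\[
S_k=K_k^+K_{k+1}^+K_{k+2}^+\,\dot w=K_k^+K_{k+1}^+\,\dot w\,K_{k-1}^+ .
\]

\begin{lemma}\label{unfold}
Suppose that no schedule for the same triple adapted to $o$ has fewer switches. Let $\Phi_0$ be a closed subsystem containing the $\beta_k$, and let $z\in\R^n$ be generic. Let $N$ be generated by the $U_a$ with $a(x_1)=a(x_2)=0$ whose gradient $\gamma$ lies in $\Phi_0$ and has $\gamma\cdot z>0$. Then $S_1$ meets $N$ for some choice of $\dot w$.
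\end{lemma}

\begin{proof}
No switch is idle. The affine root $b_k=a_k\circ\tilde w_{k-1}^{-1}$ vanishes at $\ell(t_k)$, and its gradient $\gamma_k$ has $\gamma_k\cdot\mu_0>0$. Put $\tau_k=\gamma_k\cdot z/\gamma_k\cdot\mu_0$.

We first arrange that $\tau_k>\tau_{k+1}$ whenever $t_k=t_{k+1}$. Let $(\beta,\beta')$ be the roots of two such switches. By \eqref{signs}, $\beta'\neq\pm\beta$, so $\tau_k\ne\tau_{k+1}$. The pair can be replaced as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$\beta\cdot\beta'$ & case & new pair & new $\gamma_k$\\\hline
$0$ & & $(\beta',\beta)$ & $\gamma_{k+1}$\\
$-1$ & $\beta'\cdot\mu_{k-1}\ge0$ & $(\beta+\beta',\beta)$ & $\gamma_{k+1}$\\
$-1$ & otherwise & $(\beta',\beta+\beta')$ & $\gamma_{k+1}-\gamma_k$\\
$1$ & $(\beta'-\beta)\cdot y(t_k)\ge0$ & $(\beta'-\beta,\beta)$ & $\gamma_{k+1}$\\
$1$ & otherwise & $(\beta',\beta-\beta')$ & $\gamma_{k+1}+\gamma_k$
\end{tabular}
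\end{center}
Each replacement preserves \eqref{signs}, adaptedness, $y$ and $\tilde w$. By minimality the new switches are not idle. If $\tau_k<\tau_{k+1}$, the replacement increases $\tau_k$. So the process ends with the desired order.

For small $\epsilon>0$, the zeros $t_k-\epsilon\tau_k$ of the $b_k$ on the line $\ell+\epsilon z$ are now strictly increasing. Choose points $q_0,\dots,q_r$ on that line with $b_k(q_{k-1})<0<b_k(q_k)$, at times bounded away from $0$ and $1$.

Work in the subgroup generated by the torus and the root subgroups of $\Phi_0$. Factor $K^+_{q_k}$ according to whether a root increases, is constant, or decreases along $\ell$. For small $\epsilon$ the last factor lies in $K_1^+$. The first two factors lie in $K^+_{q_{k+1}}$ if $k<r$, and also in $K_2^+N$. Thus
\[
K^+_{q_{k-1}}\subset K^+_{q_k}K_1^+,\qquad K^+_{q_r}\subset K_2^+NK_1^+ .
\]
Represent $s_{a_k}$ by $uu^-u$ with $u\in U_{a_k}\subset K_0^+$. Then
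\[
\dot w_k=\dot w_{k-1}uu^-u\in U_{b_k}U_{-b_k}\,\dot w_{k-1}K_0^+,\qquad U_{b_k}\subset K^+_{q_k},\qquad U_{-b_k}\subset K^+_{q_{k-1}} .
\]
By induction $\dot w_k\in K^+_{q_k}K_1^+K_0^+$. Since $N$ normalizes $K_1^+$, we get $\dot w\in K_2^+K_1^+NK_0^+$, which is the claim.
\end{proof}

\begin{corollary}\label{integral}
A triple of weights with an integral schedule lies in $\mathcal R(G)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{unfold} to an integral schedule with the fewest switches. As $N\subset K_1$, we get $1\in K_1K_2K_3\dot w$. Now use Lemma \ref{close} and Proposition \ref{hecke}.
\end{proof}

Say that a root $\gamma$ \emph{rises from} $k$ if the sequence $\gamma\cdot v_k,\ \gamma\cdot v_{k+1},\dots$ has a nonzero term and the first such term is positive.

\begin{lemma}\label{transport}
The condition $1\in S_k$ does not depend on $k$. Let $g$ be a product of elements of groups $U_a$, where $a(x_k)=0$ and the gradient of $a$ rises from $k$. Then $g\in S_k$ if and only if $1\in S_k$.
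\end{lemma}

\begin{proof}
Any $g\in K_k$ normalizes $K_k^+$. So $g\in S_k$ if and only if $g\in K^+_{k+1}K^+_{k+2}\dot wK_k^+=S_{k+1}$. Taking $g=1$ gives the first claim.

Each factor of the given $g$ either lies in $K_{k+1}^+$ or satisfies the same hypothesis at $k+1$. So $g\in K^+_{k+1}g'$, where $g'$ is the product of the factors of the second kind. Therefore $g\in S_k$ if and only if $g'\in S_{k+1}$. After finitely many such steps no factors remain.
\end{proof}

\section{Extremal schedules}\label{sec:ext}

\begin{proposition}\label{extremal}
Every feasible triple has a schedule whose roots $\beta_1,\dots,\beta_n$ form a basis of $\R^n$ and which has the following property. Let $\Phi_1=-\Phi_1$ be a set of roots that is stable under every $s_{\beta_k}$ and contains no $\beta_k$. If
\begin{equation}\label{fewties}
\sum_{k=0}^2\#\{\gamma\in\Phi_1:\gamma\cdot v_k=0\}<|\Phi_1|,
\end{equation}
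then there are $\gamma\in\Phi_1$ and $k$ such that $\gamma\cdot v_{k-1}>0$ and $\gamma$ rises from $k$.
\end{proposition}

\begin{proof}
The feasible triples form a convex cone with nonempty interior. So the given triple is a limit of regular feasible triples in which $(\lambda,\nu)$ is generic for the chosen $\mu$. We first treat such a triple.

\emph{A maximal schedule.} The quantity $\sum_{\gamma\in\Phi}\op{sgn}(\gamma\cdot y)\,\gamma\cdot\dot y$ takes finitely many values. It never decreases along a schedule, and it increases at each non-idle switch. So the number of non-idle switches is bounded. By compactness, some schedule without idle switches maximizes $\int_0^1|y|^2$.

Group its simultaneous switches, and write
\[
y(t)=y(0)+t\mu_0+\sum_j(t-s_j)_+\Delta_j,\qquad \Delta_j\cdot y(s_j)>0 .
\]
Put $Z(s)=\int_0^1(t-s)_+\,y(t)\,dt$, so that $Z''=y$. Move each $s_j$ to $s_j+\epsilon\sigma_j$, where $\sigma\ne0$ and $\sum\sigma_j\Delta_j=0$. For small $\epsilon>0$ this gives another schedule. The integral changes by at least
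\[
2\sum_j\Delta_j\cdot\big(Z(s_j+\epsilon\sigma_j)-Z(s_j)\big)>2\epsilon\sum_j\sigma_j\Delta_j\cdot Z'(s_j),
\]
where the inequality is strict convexity. Hence
\begin{equation}\label{variation}
\sum_j\sigma_j\Delta_j\cdot Z'(s_j)<0 .
\end{equation}
This cannot hold for both $\sigma$ and $-\sigma$, so the $\Delta_j$ are independent.

For generic $(\lambda,\nu)$ the $\Delta_j$ span $\R^n$, because $y(1)-y(0)-\mu_0$ lies in their span. The points $y(s_j)$ are then regular. Indeed, for each of the finitely many sequences of velocities, $y(s_j)-y(0)$ is determined by $y(1)-y(0)$, while $y(0)$ varies freely.

\emph{Each jump is a cover.} Choose $c\in\R^n$ with $\Delta_j\cdot(Z'(s_j)-c)=0$ for all $j$. Fix $j$ and put $p=Z'(s_j)-c$. Apply $W$ to make $y(s_j)$ dominant. Then the jump goes from $u\mu$ to $v\mu$ with $u>v$, and we may realize it by the chain of (P4) for $p$ and $y(s_j)$. Since $p\cdot\Delta_j=0$, the first step $\Delta'$ of this chain has $p\cdot\Delta'\le0$.

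Suppose the chain has more than one step. Move the first step earlier, and restore $y(1)$ by moving the whole jumps. The derivation of \eqref{variation} applies to this variation too, and gives $p\cdot\Delta'>0$. This contradiction shows that each jump is a single switch and a Bruhat cover.

\emph{No wall is crossed twice.} The zeros of any $\beta\cdot y(t)$ are transversal. Suppose there are two consecutive zeros, with $\beta\cdot y<0$ between them. On the slightly larger interval where $\beta\cdot y<\epsilon$, replace $y$ by $s_\beta y+\epsilon\beta$. For small $\epsilon$ this is a schedule with two more switches and larger $|y|$, which is impossible.

\emph{The count.} Let $M(t)$ be the number of $\gamma\in\Phi_1$ with $\gamma\cdot y(t)>0$ and $\gamma\cdot\dot y(t)>0$. Consider the same count over all of $\Phi$, at a switch along $\beta$. The contribution of each pair $\{\gamma,s_\beta\gamma\}$ does not decrease. The total increases by exactly one, because the switch is a cover, and $\beta$ accounts for this. So $M$ is unchanged at switches. It increases by one when $y$ crosses the wall of a pair $\pm\gamma\in\Phi_1$, and each wall is crossed at most once.

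By \eqref{steps}, the number of $\gamma\in\Phi_1$ for which $\gamma\cdot v_{k-1}$ and $\gamma\cdot v_k$ have the same sign is therefore
\[
2M(0),\qquad |\Phi_1|-2M(1),\qquad 2\big(M(1)-M(0)\big)\qquad\text{for }k=1,2,3.
\]
These three numbers add up to $|\Phi_1|$.

\emph{The limit.} Along a subsequence the roots $\beta_1,\dots,\beta_n$ are constant and the schedules converge to a schedule for the given triple. Consider the pairs $(\gamma,k)\in\Phi_1\times\Z$ modulo $(\gamma,k)\sim(w\gamma,k+3)$. The shift $k\mapsto k+1$ arranges this finite set in cycles. Label $(\gamma,k)$ by the sign of $\gamma\cdot v_k$ in the limit. A nearby regular schedule replaces each zero by $+$ or $-$, and it has exactly $|\Phi_1|$ adjacent pairs of equal signs.

If the conclusion fails, then consecutive nonzero labels are always opposite. A run of $j\ge0$ zeros between two such labels then yields at most $j$ equal adjacent pairs. So does a cycle consisting of $j$ zeros. Hence there are at least $|\Phi_1|$ zeros, contrary to \eqref{fewties}.
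\end{proof}

\section{Reduction to smaller groups}\label{sec:red}

Suppose Theorem \ref{main} fails. Take the smallest $n\le6$ for which it does, and fix $(\lambda,\mu,\nu)\in\mathcal C(G)\setminus\mathcal R(G)$.

A \emph{splitting} expresses this triple, up to the action of $W$ on each entry, as the concatenation of two feasible triples of positive ranks. The sum of all the coordinates of either part is an integer, and the two sums have the same parity. We call the parts even or odd accordingly.

\begin{lemma}\label{odd}
The parts of every splitting are odd.
\end{lemma}

\begin{proof}
By the choice of $n$, even parts have integral schedules. Running them side by side gives an integral schedule for $(\lambda,\mu,\nu)$, contrary to Corollary \ref{integral}.
\end{proof}

The \emph{graph} of a schedule has vertices $1,\dots,n$ and an edge $ij$ for each switch along $\pm e_i\pm e_j$.

\begin{lemma}\label{graph}
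In any schedule for $(\lambda,\mu,\nu)$, each component of the graph has a switch with $c_k\notin\Z$, and there are at least $n$ switches. If the roots form a basis, then there are exactly two components, and they define a splitting with both ranks at least $2$.
\end{lemma}

\begin{proof}
A schedule restricts to a schedule on any union of components. The restricted triple is feasible. Indeed, the conditions on the times are linear and rational, so the times may be taken rational, and Corollary \ref{integral} then applies to a multiple.

By \eqref{balance}, $\sum c_k\beta_k=y(0)+\mu_r-y(1)\in Q$. So a component on which all $c_k$ are integers is even. This contradicts Lemma \ref{odd}, or Corollary \ref{integral} if the graph is connected. On a tree the $c_k$ are integers, as one sees by removing leaves. So no component is a tree, and there are at least $n$ edges.

If the roots form a basis, those in a component $I$ are a $\Z$-basis of the root lattice of $D_{|I|}$, and $|I|\ge2$. Some $c_k$ on $I$ is not an integer, so $I$ is odd. There are at most three components and the total is even, so there are two.
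\end{proof}

Fix a splitting with ranks $d'/2\ge2$ and $d''/2\ge2$. For $k=0,1,2$, let $m'_k(c)$ count the occurrences of $c$ among the $d'$ numbers $\pm x$, where $x$ runs over the coordinates of the $k$th weight of the first part. Regard $m'=(m'_k(c))_{k,c}$ as a Euclidean vector, and put $m'(0)=\sum_km'_k(0)$. Define $m''$ and $m''(0)$ in the same way.

\begin{lemma}\label{ties}
\begin{enumerate}[label=(\alph*)]
\item $m'(0)\le d'+2$ and $|m'|^2-m'(0)\le d'(d'-1)$, and likewise for $m''$.
\item $m'\cdot m''<d'd''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0+A_1+A_2=0$ be skew operators on a Euclidean space $E$, with common kernel $E^A$. The natural maps $E\to\bigoplus_k\op{im}A_k\to E$ compose to zero, and both have rank $\dim E-\dim E^A$. This gives Scott's inequality \cite{Sc}:
\begin{equation}\label{scott}
\sum_k\dim\ker A_k\le\dim E+2\dim E^A .
\end{equation}

By (P2), realize the two parts by such operators on spaces $E'$ and $E''$. Any proper nonzero invariant subspace of $E'\oplus E''$ of even dimension defines a splitting, so it is odd. This has two consequences.

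First, the common kernel in $E'\oplus E''$ has dimension at most one, since a plane in it would be even. Second, $\bigwedge^2E'$ and $\bigwedge^2E''$ have no invariants. A nonzero invariant would give an invariant subspace with an invariant complex structure, and taking complex traces shows that such a subspace is even. The kernel of $A_k$ on $\bigwedge^2E'$ has dimension $\frac12\big(\sum_cm'_k(c)^2-m'_k(0)\big)$. So \eqref{scott} for $E'$ and $\bigwedge^2E'$ gives (a).

For (b), we may assume that $E''$ has no common kernel. Write $E'=Y\oplus\R^\epsilon$, where $\R^\epsilon$ is the common kernel, and let $m^Y$ be the multiplicity vector of $Y$. Now \eqref{scott} gives $m''(0)\le d''$, and hence $|m''|\le d''$. In the same way $|m^Y|\le\dim Y$. By Cauchy--Schwarz,
\[
m'\cdot m''=m^Y\cdot m''+\epsilon\,m''(0)\le(\dim Y+\epsilon)\,d''=d'd''.
\]

Suppose equality holds. Then $m''(0)=d''$ and $d''m^Y=(\dim Y)\,m''$. No $A_k$ vanishes on $E''$, for otherwise the other two would be invariants in $\bigwedge^2E''$. So at least two of $\lambda,\mu,\nu$ have a zero coordinate, and all three lie in $\Z^n$.

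The integer $\sum_k\sum_{c>0}c\,m_k(c)$ is odd for both $m^Y$ and $m''$. Thus $\dim Y$ and $d''$ are divisible by the same power of $2$. Since $d',d''\ge4$ are even and $d'+d''\le12$, this forces $\epsilon=0$, $d'=d''=n$ and $m'=m''$.

The Hermitian operators $\sqrt{-1}A_k$ on $E'\otimes\C$ now have spectra equal to $\lambda,\mu,\nu$ up to signed permutations. By (P3) and (P1), these spectra have an integral schedule with roots $e_i-e_j$. At most one of the three weights has no zero coordinate. So, after changing the sign of one coordinate throughout if necessary, this is a schedule for $(\lambda,\mu,\nu)$. This contradicts Corollary \ref{integral}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Keep the counterexample of Section \ref{sec:red}, and take the schedule of Proposition \ref{extremal}. By Lemma \ref{graph} its graph has two components $I'$ and $I''$, each of size at most $4$. Let $\Phi_0$ be the set of roots supported in one component, and let $\Phi_1=\Phi\setminus\Phi_0$.

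We have $|\Phi_1|=d'd''$, and the left side of \eqref{fewties} is $m'\cdot m''$. By Lemma \ref{ties}(b), there are $\gamma\in\Phi_1$ and $k$ such that $\gamma\cdot v_{k-1}>0$ and $\gamma$ rises from $k$. We fix them.

\subsection{The base point}

The $\beta_j$ form a basis, so the schedule is adapted to some point $o$. On either component we have
\[
(1-w)x=\sum_j(\beta_j\cdot x)\,s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j .
\]
So $1-w$ maps the weight lattice of the component onto its root lattice, which has index $4$. Hence $|\det(1-w)|=4$ there. As a signed permutation, $w$ therefore has exactly two cycles on each component, both negative.

Since $\tilde wo-o=v_0+v_1+v_2\in Q$, we have $wo-o\in Q$. So on each cycle the coordinates of $o$ are all in $\Z$ or all in $\Z+\frac12$. The two cycles of a component are of different kinds. Otherwise $o$ would restrict to a weight on that component, and all its $c_j$ would be integers.

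Adding $\frac12$ to the coordinates of $o$ in $I''$ preserves adaptedness and changes $\gamma\cdot x_k$ by $\pm\frac12$. So we may assume that $\gamma\cdot x_k\in\Z$.

\subsection{The relation $1\in S_k$}

We claim that no $\delta\in\Phi_0$ has $\delta\cdot o\in\Z$ and $\delta\cdot v_j=0$ for all $j$. Both indices of such a root would lie in one cycle, of length $l=2$ or $3$. So $\delta=e-w^he$ for a signed basis vector $e$, with $l\nmid h$. The sequence $e\cdot v_j$ then has period $3h$ and changes sign under a shift by $3l$.

If $l=2$, the sequence vanishes. All three weights then have two zero coordinates on this component, so $m(0)\ge12$, where $m$ is the multiplicity vector of the component.

If $l=3$, the sequence changes sign under a shift by $3$. The component has rank $4$, and on it each weight has three coordinates of equal absolute value. Each weight then contributes at least $20$ to $|m|^2-m(0)$, for a total of at least $60>8\cdot7$.

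Both cases contradict Lemma \ref{ties}(a), and the claim follows.

Let $z$ be a generic vector very close to $\sum_{j\ge1}\epsilon^jv_j$, for small $\epsilon>0$. By the claim and the periodicity of the $v_j$, the gradient of every affine root defining the group $N$ of Lemma \ref{unfold} rises from $1$. That lemma applies, because no schedule has fewer than $n$ switches. So $S_1$ meets $N$, and Lemma \ref{transport} gives $1\in S_k$.

\subsection{The join}

Let $a$ be the affine root with gradient $\gamma$ that vanishes at $x_k$. Choose $u\in U_a$ and $u^-\in U_{-a}$ such that $\dot s=uu^-u$ represents $s_a$.

Since $\gamma$ rises from $k$, Lemma \ref{transport} gives $u\in S_k$. Since $\gamma\cdot v_{k-1}>0$, we have $u^-\in K^+_{k-1}$. Therefore $S_k$ contains $uu^-=\dot su^{-1}\in U_{-a}\dot s$. In other words,
\begin{equation}\label{joined}
1\in U_{-a}\,K_k^+K_{k+1}^+K_{k+2}^+\,\dot w\dot s^{-1}.
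\end{equation}

The root $\gamma$ connects a negative cycle of $w$ in $I'$ with one in $I''$. In $ws_\gamma$ these merge into a positive cycle. So $ws_\gamma$ fixes a vector $\zeta$ with entries $\pm\frac12$ on these two cycles and $0$ elsewhere. Choose its sign so that $\gamma\cdot\zeta\le0$, and put $y_j=x_j+\zeta$.

Because $\gamma\cdot x_k\in\Z$, the coordinates of $x_k$ on the two merged cycles are of one kind. Those on the other two cycles are of the other kind. Hence $y_k\in\Lambda$, and so every $y_j\in\Lambda$.

If $b$ is an affine root with $b(x_j)>0$, then $b(y_j)$ is an integer greater than $-1$. Thus $K_j^+\subset K_{y_j}$. Also $U_{-a}\subset K_{y_k}$, since $a(y_k)=\gamma\cdot\zeta\le0$. Finally,
\[
\dot w\dot s^{-1}y_k=x_{k+3}+ws_\gamma\zeta=y_{k+3}.
\]
So \eqref{joined} and Lemma \ref{close} give a special triangle for $(\lambda,\mu,\nu)$. By Proposition \ref{hecke} the triple lies in $\mathcal R(G)$. This contradiction proves Theorem \ref{main}. \qed

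\subsection{Remarks on the method}

Sections \ref{sec:int} and \ref{sec:ext} hold in every rank. The bound $n\le6$ enters in three places: to count the components in Lemma \ref{graph}, in the equality case of Lemma \ref{ties}(b), and to bound the cycle length $l$ above. For $n\ge7$ we refer to \cite{O}.

\end{document}
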